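\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Zbb}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\title{A one-ray proof of Carmesin's counterexample\\ to Andreae's Ubiquity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carmesin found a locally finite graph $H$ and a graph $G$ that has arbitrarily
many, but not infinitely many, vertex-disjoint $H$-minors. We give a simpler
proof of this result. A single ray cuts $G$ into pieces each of which lacks a
$K_5$-minor or a $K_{3,3}$-minor. It follows that every family of
vertex-disjoint $H$-minors has all its members meeting one finite path.
\end{abstract}

\vspace{.3cm}

\noindent{\bf Introduction.}
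Andreae's Ubiquity Conjecture \cite{andreae02} asks for an extension of Halin's
theorem \cite{halin65} that a graph with arbitrarily many disjoint rays has
infinitely many. Call a graph $H$ \emph{ubiquitous} if every graph with
arbitrarily large finite families of vertex-disjoint $H$-minors also has an
infinite such family.\footnote{An \emph{$H$-minor} of $G$ is a subgraph of $G$
that can be contracted to $H$.} The conjecture was that all locally finite
graphs have this property. It has been confirmed for large classes of connected
graphs by Andreae \cite{andreae13} and by Bowler, Elbracht, Erde, Gollin, Heuer,
Pitz and Teegen \cite{ubi2,ubi3}. In 2022 Carmesin \cite{carmesin} refuted it
with a disconnected graph. The connected case is still open; see \cite{HH}.

Here we simplify the proof of Carmesin's result. The example is Carmesin's, and
so is the use of blocks to locate its $K_5$- and $K_{3,3}$-minors. The proof in
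\cite{carmesin} finds the finite families by applying Halin's theorem to a thick
end. To exclude an infinite family, it takes a path from each member, orders
these paths so that the infinite components they leave are nested, and shows that
these components have empty intersection. We delete one ray instead of
infinitely many paths. This removes the ordering, the nested components and the
passage to the limit. Planarity, on which the nesting depends, is applied
instead to a single polygon. We also write the finite families down explicitly,
so that neither ends nor Halin's theorem are needed. In a different
construction, for digraphs, Hamann and Heuer \cite[Theorem~4.1]{HH} likewise
disprove ubiquity by bounding the size of disjoint families that avoid one ray.

\vspace{.3cm}

\noindent{\bf The construction.}
Let $\Gamma$ be the half-grid on $\Zbb\times\Nbb$, drawn with straight edges in
the closed upper half-plane, and let $o=(0,0)$. To form $G$, glue a new copy of
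$K_5$ to each vertex $(a,0)$ with $a<0$, and a new copy of $K_{3,3}$ to each
vertex $(b,0)$ with $b\geq 0$; see Figure~\ref{fig:G}. Each copy is finite and
shares only that one vertex with the rest of $G$. Hence paths with both
endvertices in $\Gamma$, and rays starting in $\Gamma$, stay in $\Gamma$.
Let $I$ consist of a $K_5$ and a $K_{3,3}$ with exactly one common vertex. The
graph $H$ has two components, $I$ and a ray. Both $G$ and $H$ are locally finite.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62]
\draw[gray!50] (-5.5,0) grid (5.5,4.4);
\draw[very thick] (-3,0)--(-3,2)--(-2,2)--(-2,3)--(3,3)--(3,0);
\draw[thick,dashed] (3,0)--(3,-1)--(-3,-1)--(-3,0);
\draw[very thick,red!70!black,->] (0,0)--(0,1)--(1,1)--(1,2)--(0,2)--(0,4.8);
\foreach \x in {-5,...,-1} {\fill (\x,0) circle (.15);}
\foreach \x in {0,...,5} {\draw[fill=white] (\x-.14,-.14) rectangle (\x+.14,.14);}
\node at (0,-.5) {$o$};
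\node at (3.45,2.5) {$P$};
\node at (.5,4.5) {$R$};
\end{tikzpicture}
\caption{The graph $G$ has a $K_5$ at each disc and a $K_{3,3}$ at each square.
A ray $R$ from $o$ must meet every path $P$ from a disc to a square.}
\label{fig:G}
\end{figure}

We use three standard facts: the Jordan curve theorem for polygons; that planar
graphs have no $K_5$- or $K_{3,3}$-minor (for both see \cite[Chapter~4]{diestel});
and that a $2$-connected minor of a graph is a minor of one of its blocks
\cite[Lemma~3]{oporowski}.

\begin{lem}\label{cut}
If $R$ is a ray of $G$ starting at $o$, then $G-R$ has no $I$-minor.
\end{lem}

\begin{proof}
Otherwise, as $I$ is connected, some component $C$ of $G-R$ has a block with a
$K_5$-minor and a block with a $K_{3,3}$-minor. Neither block lies in the planar
graph $\Gamma$, so each lies in a glued copy. Now $K_{3,3}$ has too few edges to
have a $K_5$-minor, and $K_5$ has too few vertices to have a $K_{3,3}$-minor. So
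$C$ contains all vertices of a glued $K_5$ and of a glued $K_{3,3}$. As
$o\notin C$, it thus contains a path $P$ from some $(a,0)$ to some $(b,0)$ with
$a<0<b$. Both $P$ and $R$ lie in $\Gamma$.

Close $P$ to a polygon by three segments, via $(b,-1)$ and $(a,-1)$. The
half-line going straight down from $o$ crosses this polygon exactly once, so $o$
lies inside it. Being unbounded, $R$ meets the polygon. As $R$ never goes below
the horizontal axis, it meets $P$. This contradicts $P\subseteq G-R$.
\end{proof}

\begin{prop}[Carmesin]
The graph $G$ contains arbitrarily large finite families of vertex-disjoint
$H$-minors, but no infinite one. Thus the locally finite graph $H$ is not
ubiquitous.
\end{prop}

\begin{proof}
Fix $n$. For $i=1,\dots,n$, the vertices $(x,y)$ with $\max(|x|,y)=i$ form a path
from $(-i,0)$ to $(i,0)$. This path, the two copies glued to its endvertices, and
the vertical ray starting at $(i,n+1)$ form an $H$-minor. These $n$ minors are
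vertex-disjoint.

Now take any nonempty family of vertex-disjoint $H$-minors, and a ray $S$ in one
of its members. Let $Q$ be a shortest path from $o$ to $S$. Following $Q$ and then
$S$ gives a ray starting at $o$, which meets every member of the family by
Lemma~\ref{cut}. The member containing $S$ meets $Q$, and so do all the others,
since they avoid $S$. Hence the family has at most $|V(Q)|$ members.
\end{proof}

\end{document}
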